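# Generic lines and the semi-continuity of total dimension divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hu and Yang that the total dimension divisor of an étale sheaf is lower semi-continuous in smooth families. Directly from their definition, we show that the Abbes–Saito ramification groups are determined by radii of convergence of Taylor series. These radii do not change on a generic line. The theorem then follows from the classical theorem for curves, applied to the family of lines. The proof works over any excellent base and also gives the pull-back inequality of Hu and Yang.

## 1. Introduction

Fix a finite field $\Lambda$ of characteristic $\ell$. We assume that $\ell$ is invertible on all schemes. A *local system* is a locally constant constructible sheaf of $\Lambda$-modules.

Let $X$ be smooth over an algebraically closed field, $E\subset X$ a prime divisor, and $\mathcal F$ a local system on a dense open subset of $X$. The absolute Galois group $G$ of the complete local field at $E$ acts on the generic stalk $M$ of $\mathcal F$. Its non-logarithmic Abbes–Saito filtration $(G^r)$ gives the slope decomposition $M=\bigoplus_{r\ge1}M^{(r)}$, for which $M^{G^r}=\bigoplus_{r'<r}M^{(r')}$ when $r>1$. The *total dimension* is
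$$\operatorname{dt}_E(\mathcal F)=\sum_r r\cdot\dim M^{(r)}.$$
It depends only on the numbers $\dim M^{G^r}$ for rational $r>1$. On a curve it is the rank plus the classical Swan conductor [AS1, Proposition 3.7].

If $\mathcal F$ is given on the complement of a divisor $D$, put
$$\operatorname{DT}(\mathcal F)=\sum_E\operatorname{dt}_E(\mathcal F)\cdot E,$$
where $E$ runs over the reduced irreducible components of $D$. For a point $s$ of a scheme, $\bar s$ denotes the spectrum of an algebraic closure of its residue field.

**Theorem.** *Let $S$ be an irreducible excellent noetherian scheme with generic point $\eta$, and let $X\to S$ be smooth of finite type. Let $D=\sum_iD_i$ be a finite sum of irreducible effective Cartier divisors with distinct supports. Assume that each $D_i$ is flat over $S$, and is smooth over $S$ at its generic point. Let $\mathcal F$ be a local system on $X-D$. Let $d_i$ be the total dimension of $\mathcal F_{\bar\eta}$ along any of the (Galois conjugate) components of $D_{i,\bar\eta}$. Then:*

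1. *For every $s\in S$, we have $\operatorname{DT}(\mathcal F_{\bar s})\le\sum_i d_i\,D_{i,\bar s}$.*
2. *Equality holds for all $s$ in a dense open subset of $S$.*

### Previous results

In relative dimension one the theorem is due to Deligne and Laumon [La]. Hu and Yang proved it in every relative dimension when $S$ is of finite type over an algebraically closed field of characteristic $p>0$ and every $D_i$ is smooth over $S$ [HY, Theorem 4.5]. Their generic total dimension divisor is $\sum d_iD_i$. Their divisor on $X_s$ is by definition the one that pulls back to $\operatorname{DT}(\mathcal F_{\bar s})$. So their statement is a special case of the one above.

Their proof rests on Saito's theory of non-degenerate ramification and of curves transversal to the singular support [Sa1]. They first extend Saito's inequality for curves to degenerate points. They then construct one family of curves for the upper bound, after a de Jong alteration, and another for the generic lower bound. Each of these three steps uses the Deligne–Laumon theorem. A last step passes from closed points to all points. The later theorems for Swan divisors [Hu] and conductor divisors [HT] follow a similar strategy. I know of no shorter proof in the literature.

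### What is new

The proof below uses one explicit family of curves, which computes the total dimension on all fibres at once. Apart from general facts in [EGA], it needs only the definition of the groups $G^r$ and the Deligne–Laumon theorem on classical Swan conductors. Both are stated in §2, and both are also inputs to [HY].

It does not use non-degeneracy, singular supports, the structure of the graded pieces $G^r/G^{r+}$, or alterations. It also gives more: $S$ may have mixed characteristic, and the $D_i$ may have singular or non-reduced fibres. The pull-back inequality of [HY], whose curve case is an ingredient there, becomes a corollary (§6).

Some of the ideas have precedents.

- Conductors are described by radii of convergence of $p$-adic differential modules in [Ke] and [Xi]. Ramification groups are described by neighbourhoods of the diagonal in [Xi] and [Sa1, §2.5]. Lemma 1 is an elementary version of these descriptions.
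- Measuring ramification after a generic extension with perfect residue field is Borger's idea [Bo]. The conclusion of Lemma 2 can be deduced from [Sa3, §2]; see also [Xi, §5]. Here it has a direct proof.
- The Deligne–Laumon theorem is applied to universal families in [Sa2].

None of these results is used below.

## 2. The two inputs

**The definition of $G^r$** ([AS1, §3.1], [AS2, §1]). Let $\hat K$ be a complete discretely valued field with normalized valuation $v$, and let $\Omega$ be the completion of a separable closure. Let $\hat L/\hat K$ be a finite separable extension. Embed $\operatorname{Spec}\mathcal O_{\hat L}$ in a smooth affine $\mathcal O_{\hat K}$-scheme $Q$, as the zero scheme of functions $f_j$. For rational $r>0$, its *$r$-tube* is the affinoid space over $\Omega$
$$\{q\in Q(\mathcal O_\Omega):\ v(f_j(q))\ge r\text{ for all }j\}.$$
The closed normal subgroup $G^r$ of the absolute Galois group of $\hat K$ is defined by
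$$\pi_0(r\text{-tube})=\operatorname{Hom}_{\hat K}(\hat L,\Omega)/G^r\quad\text{for all }\hat L.\tag{AS}$$

In [AS1], $Q$ is an affine space. Every smooth $Q$ gives the same $\pi_0$. Indeed, the completion of $Q\times Q'$ along $\operatorname{Spec}\mathcal O_{\hat L}$ is a power series ring over that of $Q$, so the tube in $Q\times Q'$ is the product of the tube in $Q$ with a polydisc.

**The Deligne–Laumon theorem** ([La, 2.1.1]). *Let $B$ be an excellent noetherian scheme and $C\to B$ a smooth separated relative curve. Let $Z\subset C$ be a closed subscheme that is finite and flat over $B$, and let $\mathcal F$ be a local system of constant rank on $C-Z$. Then*
$$\varphi(\beta)=\sum_{c\in Z_{\bar\beta}}\operatorname{dt}_c(\mathcal F|_{C_{\bar\beta}})$$
*is a constructible and lower semi-continuous function of $\beta\in B$.*

## 3. Ramification groups and Taylor series

In §§3 and 4, $\kappa$ is an algebraically closed field and $X$ is a smooth integral affine $\kappa$-scheme with étale coordinates $x=(x_1,\dots,x_n):X\to\mathbb A^n_\kappa$. Let $E\subset X$ be a prime divisor with generic point $\xi$.

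Put $R=\mathcal O_{X,\xi}$ and $K=\kappa(X)$, and let $\pi$ be a uniformizer of $R$. Extend the valuation $v$ of $R$ to a separable closure $K^s$. Let $\hat R$, $\hat K$, $\Omega$ be the completions of $R$, $K$, $K^s$. The absolute Galois group $G$ of $\hat K$ is the stabilizer of $v$ in $\operatorname{Gal}(K^s/K)$.

Since $K^s$ is formally étale over $\kappa[x]$, there is a unique $\kappa$-algebra homomorphism, the *Taylor expansion*,
$$\tau:K^s\to K^s[[z_1,\dots,z_n]],\qquad \tau(y)\equiv y \bmod (z),\qquad \tau(x_j)=x_j+z_j .$$
By uniqueness it commutes with $\operatorname{Gal}(K^s/K)$. It maps $R$ into $R[[z]]$, because $R$ is also formally étale over $\kappa[x]$.

Fix a rational number $r>1$. The ring of functions on the closed polydisc $\{v(z_j)\ge r\}$ is
$$T_r=\Big\{\sum_\alpha y_\alpha z^\alpha\in\Omega[[z]]:\ v(y_\alpha)+r|\alpha|\to\infty\Big\}.$$
It contains $R[[z]]$. Since $r>1$, the element $\tau(\pi)/\pi-1$ has norm less than $1$ in $T_r$, so $\tau(\pi)$ is a unit. Hence $\tau(K)\subset T_r$.

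**Lemma 1.** *An element $y\in K^s$ is fixed by $G^r$ if and only if $\tau(y)\in T_r$.*

*Proof.* Let $P(W)$ be the minimal polynomial of $y$ over $\hat K$, and let $N$ be its degree. Its coefficients lie in the henselization $(K^s)^G$ of $K$. Replacing $X$ by an étale neighbourhood of $\xi$ with the same residue field changes none of $K^s$, $v$, $G^r$, $\tau$. So we may assume that $P\in K[W]$.

Put $L=K(y)$, and let $Y$ be the normalization of $X$ in $L$. Then $\hat L=L\otimes_K\hat K$ is a field, and
$$Y\times_X\operatorname{Spec}\hat R=\operatorname{Spec}\mathcal O_{\hat L}.$$
A normal variety over $\kappa$ is smooth in codimension one. After shrinking $X$ around $\xi$, we may therefore assume that $Y$ is smooth.

We compute the $r$-tube in $Q=Y\times_\kappa\operatorname{Spec}\hat R$. This scheme is finite over $X\times_\kappa\operatorname{Spec}\hat R$, and $\operatorname{Spec}\mathcal O_{\hat L}\subset Q$ is the inverse image of the graph $\Gamma$ of $\operatorname{Spec}\hat R\to X$.

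The functions $z_j=x_j\otimes1-1\otimes x_j$ identify the completion of $X\times_\kappa\operatorname{Spec}\hat R$ along $\Gamma$ with $\operatorname{Spf}\hat R[[z]]$. Under this identification $f\otimes1$ becomes $\tau(f)$, for $f\in\mathcal O(X)$. So the $r$-tube of $\Gamma$ is the polydisc with ring $T_r$. The $r$-tube of $\operatorname{Spec}\mathcal O_{\hat L}$ is its inverse image, and has ring
$$\mathcal O(Y)\otimes_{\mathcal O(X),\tau}T_r\;=\;L\otimes_{K,\tau}T_r\;=\;T_r[W]/(\tau P).$$

Since $G^r$ is normal in $G$, it fixes $y$ if and only if it fixes all roots of $P$. By (AS), this means that the tube has $N$ connected components. The displayed ring is finite étale of rank $N$ over the domain $T_r$. So the tube has $N$ components if and only if $\tau P$ splits into linear factors over $T_r$.

The roots of $\tau P$ in the domain $\Omega[[z]]$ are the series $\tau(\sigma y)=\sigma\tau(y)$ for $\sigma\in G$. As $G$ preserves $v$, they all lie in $T_r$ if and only if $\tau(y)$ does. ∎

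## 4. The generic line

Put $\tilde X=X\times\mathbb A^{n-1}$, with coordinates $b_2,\dots,b_n$ on the second factor. Set
$$b_1=1,\qquad t=x_1,\qquad a_j=x_j-b_jt,\qquad\text{so that}\quad x_j=a_j+b_jt\quad(1\le j\le n).$$
Then $(t,a_2,\dots,a_n,b_2,\dots,b_n)$ are étale coordinates on $\tilde X$. Hence
$$\lambda=(a_2,\dots,a_n,b_2,\dots,b_n):\ \tilde X\longrightarrow\mathbb A^{2n-2}\tag{1}$$
is a smooth affine relative curve with étale coordinate $t$. Its fibres are the inverse images in $X$ of the lines $t\mapsto a+bt$ of $\mathbb A^n$.

For a subscheme $Z\subset X$, write $\tilde Z=Z\times\mathbb A^{n-1}$. For any point $\xi\in X$, write $\tilde\xi$ for the generic point of $\xi\times\mathbb A^{n-1}$.

**Lemma 2.** *Let $C$ be the geometric generic fibre of $\lambda$, and let $\xi$ be the generic point of $E$. There is a closed point $c\in C$ above $\tilde\xi$. The valuation $\operatorname{ord}_c$ restricts to $v$ on $K$, and*
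$$\operatorname{dt}_c(\mathcal F|_C)=\operatorname{dt}_E(\mathcal F)$$
*for every local system $\mathcal F$ on a dense open subset of $X$.*

*Proof.* Since $E$ is generically smooth, some $\partial\pi/\partial x_j$ is a unit in $R$. The residue field of $\tilde\xi$ is $\kappa(\xi)(b_2,\dots,b_n)$, so
$$\partial\pi/\partial t=\sum_jb_j\,\partial\pi/\partial x_j$$
is a unit at $\tilde\xi$. Thus $\lambda|_{\tilde E}$ is étale at $\tilde\xi$. It follows that $c$ exists and that $\pi$ is a uniformizer at $c$. In particular $\operatorname{ord}_c$ restricts to $v$.

Let $K'$, $v'$, $G'$, $\tau'$ be the objects of §3 for the curve $C$, the point $c$ and the coordinate $t$. The ground field is now the algebraic closure of $\kappa(a,b)$, and we call the Taylor variable $u$. Embed $K^s$ in $K'^s$, and choose the extension of $v$ to $K^s$ to be the restriction of $v'$.

Let $y\in K^s$, and write $\tau(y)=\sum y_\alpha z^\alpha$. Then
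$$\tau'(y)=\tau(y)(b_1u,\dots,b_nu)=\sum_{e\ge0}\Big(\sum_{|\alpha|=e}y_\alpha b^\alpha\Big)u^e .$$
Indeed, both sides define $\kappa$-algebra maps $K^s\to K'^s[[u]]$ that lift the inclusion and send $x_j$ to $x_j+b_ju$. They agree because $K^s$ is formally étale over $\kappa[x]$.

The residues of $b_2,\dots,b_n$ are algebraically independent over $\kappa(\xi)$. They remain so over the residue field of $K^s$, which is algebraic over $\kappa(\xi)$. For fixed $e$, the $b^\alpha$ with $|\alpha|=e$ are distinct monomials in $b_2,\dots,b_n$. Therefore
$$v'\Big(\sum_{|\alpha|=e}y_\alpha b^\alpha\Big)=\min_{|\alpha|=e}v(y_\alpha).$$
So $\tau'(y)$ converges on the disc $\{v'(u)\ge r\}$ if and only if $\tau(y)\in T_r$.

By Lemma 1, applied to $X$ and to $C$, the groups $G^r$ and $G'^r$ fix the same elements of $K^s$. By Galois theory, the image of the compact group $G'^r$ in $\operatorname{Gal}(K^s/K)$ is $G^r$. Hence $M^{G'^r}=M^{G^r}$ for all rational $r>1$, and the total dimensions agree. ∎

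## 5. Proof of the theorem

We may replace $S$ by the normalization of $S_{\rm red}$. This is finite and birational over $S_{\rm red}$, and the replacement changes neither the generic fibre nor the collection of geometric fibres. The $D_i$ stay irreducible, since they are flat with irreducible generic fibre.

Now $X$ is normal, and both assertions can be checked on a finite open cover of $X$. So we may assume that $S$ and $X$ are affine and integral, with étale coordinates $X\to\mathbb A^n_S$. Formula (1) defines a smooth affine relative curve
$$\lambda:\tilde X\to B=\mathbb A^{2n-2}_S .$$
If a point $w\in\tilde D$ is isolated in its fibre of $\tilde D\to B$, let $\delta(w)$ be the total dimension of $\mathcal F$ on the geometric fibre of $\lambda$, at a point above $w$.

### The local picture

Let $s\in S$, and let $E$ be a component of $D_{\bar s}$. Let $m_i\ge0$ be the multiplicity of $E$ in $D_{i,\bar s}$, and let $\xi\in X$ be the image of the generic point of $E$.

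Apply Lemma 2 to the component of $X_{\bar s}$ containing $E$. It shows that $\tilde\xi$ is isolated in its fibre of $\tilde D\to B$, and that
$$\delta(\tilde\xi)=\operatorname{dt}_E(\mathcal F_{\bar s}).\tag{2}$$
It also shows that $\tilde D_i$ meets the geometric fibre of $\lambda$ with multiplicity $m_i$ at a point above $\tilde\xi$. Taking $s=\eta$ in (2), we get
$$\delta(\text{generic point of }\tilde D_i)=d_i.\tag{3}$$

A quasi-finite morphism is finite étale-locally [EGA, 18.5.11 and 18.12.1]. So there are a connected affine étale $B$-scheme $B'$, a point $\beta\in B'$ and an open subscheme $C\subset\tilde X\times_BB'$ such that:

- $Z=C\times_XD$ is finite over $B'$;
- $Z_{\bar\beta}$ has a single point, and it lies above $\tilde\xi$.

The scheme $B'$ is normal and connected, hence irreducible. The divisors $Z$ and $Z_i=C\times_XD_i$ contain no component of a fibre of the smooth curve $C\to B'$, so they are flat over $B'$ [EGA, 11.3.8]. The degree of $Z_i$ over $B'$ is $m_i$, as one sees over $\bar\beta$.

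By the Deligne–Laumon theorem, the function $\varphi$ on $B'$ that sums $\delta$ over the points of each geometric fibre of $Z$ is constructible and lower semi-continuous.

### Proof of assertion 1

Let $\theta$ be the generic point of $B'$. The fibre $Z_{i,\bar\theta}$ has at most $m_i$ points. They lie above generic points of $Z_i$. Since $Z_i\to\tilde D_i$ is étale, they lie above the generic point of $\tilde D_i$. Now (2), lower semi-continuity and (3) give
$$\operatorname{dt}_E(\mathcal F_{\bar s})=\varphi(\beta)\le\varphi(\theta)\le\sum_im_id_i .$$
The right side is the coefficient of $E$ in $\sum d_iD_{i,\bar s}$.

### Proof of assertion 2

Use the local picture with $s=\eta$ and $E$ a component of $D_{i,\bar\eta}$. Then $m_i=1$ and $m_j=0$ for $j\ne i$. So $Z=Z_i\to B'$ is an isomorphism, under which $\varphi$ corresponds to $\delta$. Since $\varphi$ is constructible and $Z_i\to\tilde D_i$ is open, $\delta$ equals $d_i$ on a dense open subset $W_i\subset\tilde D_i$.

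The image $O_i$ of $W_i$ in $D_i$ is open and dense. If $\xi\in O_i$, then $W_i$ meets $\xi\times\mathbb A^{n-1}$ and so contains $\tilde\xi$. Thus $\delta(\tilde\xi)=d_i$ for all $\xi\in O_i$.

Shrink each $O_i$ so that it is smooth over $S$ and meets no other $D_j$. By [EGA, 9.5.3], there is a dense open subset $V\subset S$ such that $O_{i,s}$ is dense in $D_{i,s}$ for all $s\in V$ and all $i$.

Let $s\in V$. The generic point of any component $E$ of $D_{\bar s}$ lies above some $O_i$. So $E$ occurs in $D_{i,\bar s}$ with multiplicity one, and in no other $D_{j,\bar s}$. By (2), $\operatorname{dt}_E(\mathcal F_{\bar s})=d_i$. This is the required equality. ∎

## 6. The other results of Hu and Yang

**Corollary 1** ([HY, Theorem 1.7]). *Suppose that $D\to S$ is smooth with geometrically irreducible fibres. Then $s\mapsto\operatorname{dt}_{D_{\bar s}}(\mathcal F_{\bar s})$ is constructible and lower semi-continuous.*

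*Proof.* Apply the theorem over each integral closed subscheme $S'\subset S$. On $S'$ the function is at most its generic value, with equality on a dense open subset. Noetherian induction gives the result. ∎

**Corollary 2** ([HY, Proposition 4.2 and Theorem 4.3]). *Let $g:Y\to X$ be a morphism of smooth schemes over an algebraically closed field $\kappa$. Let $D\subset X$ be a reduced divisor such that $g^{-1}(D)$ is a Cartier divisor, and let $\mathcal F$ be a local system on $X-D$. Then*
$$\operatorname{DT}(g^*\mathcal F)\le g^*\operatorname{DT}(\mathcal F).$$

*Proof.* First, total dimensions are unchanged by extending the algebraically closed ground field, or by taking the product with a smooth variety. Neither operation changes the valuation or the Taylor series of an element of $K^s$, so the last paragraph of the proof of Lemma 2 applies.

The assertion is local. So assume that $X$ and $Y$ are affine and connected, with étale coordinates $x:X\to\mathbb A^n$. Put
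$$\mathcal X=\{(y,w,s,q)\in Y\times\mathbb A^n\times\mathbb A^1\times X:\ x(q)=x(g(y))+sw\}.$$
This is étale over $Y\times\mathbb A^n\times\mathbb A^1$, hence smooth over the $s$-line $S=\mathbb A^1$. In the fibre $s=0$, the locus $q=g(y)$ is open and closed. Remove the rest of that fibre from $\mathcal X$.

Let $h:\mathcal X\to X$ be the projection. The fibre $\mathcal X_0$ is $Y\times\mathbb A^n$, and $h$ is induced by $g$ on it. Over $s\ne0$ we can solve for $w$, which identifies $\mathcal X$ with $Y\times\mathbb G_m\times X$.

Let $D_i$ be the components of $D$. The divisors $h^*D_i$ contain no component of a fibre, so they are flat over $S$. Their generic fibres are $(Y\times D_i)\otimes_\kappa\kappa(s)$. Hence they satisfy the hypotheses of the theorem for the sheaf $h^*\mathcal F$, and $d_i=\operatorname{dt}_{D_i}(\mathcal F)$ by the first paragraph. Assertion 1 at $s=0$, with the first paragraph again, gives
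$$\operatorname{DT}(g^*\mathcal F)\times\mathbb A^n\ \le\ g^*\operatorname{DT}(\mathcal F)\times\mathbb A^n .\qquad∎$$
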